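\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\wc}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{The two-boundary Temperley-Lieb algebra\\ at arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the irreducible representations of the two-boundary Temperley-Lieb algebra for all values of its three parameters, over an algebraically closed field of any characteristic. The generic case is due to de Gier and Nichols.

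If one of the boundary parameters is not integral, every irreducible representation has a basis of paths ending in an interval. If both are integral then, at a root of unity, every irreducible representation outside the generic family of dimension $2^N$ is cut out of an irreducible representation of the ordinary Temperley-Lieb algebra by two Jones-Wenzl projectors. Its dimension is the multiplicity of a tilting character. For all parameters we give the decomposition numbers of the standard modules in closed form. They can be arbitrarily large, and they depend on the characteristic.
\end{abstract}

\section{Introduction}

The Temperley-Lieb (TL) algebra \cite{TL} is generated by the local transfer matrices of the Potts, six-vertex and dense loop models. If the lines of a loop model may end on one side of the strip, one obtains the one-boundary, or blob, algebra \cite{MS}. The irreducible representations of both algebras are understood at roots of unity and in positive characteristic \cite{MW,CGM,Sp1}.

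This paper concerns the two-boundary Temperley-Lieb (2BTL) algebra, in which lines may end on both sides. It is infinite dimensional, and depends on a loop weight $\delta=q+q^{-1}$ and two boundary weights $s_1,s_2$. De Gier and Nichols \cite{dGN} described its standard modules, computed the Gram determinant of the one of dimension $2^N$, and found the irreducible representations for generic parameters. The values which occur in lattice models are often far from generic. For percolation, for example, all three are equal to $1$.

The non-generic theory has mostly been studied in a finite dimensional quotient, the symplectic blob algebra \cite{MGP}. Green, Martin and Parker constructed homomorphisms between its standard modules \cite{GMP2}. King, Martin and Parker found its blocks over $\mathbb C$, and its decomposition numbers in many cases where $q$ is not a root of unity \cite{KMP}. Daugherty and Ram studied the calibrated irreducible representations \cite{DR}. For the affine Hecke algebra of type C, of which the 2BTL algebra is a quotient, Kato gave a geometric classification over $\mathbb C$ under some restrictions on the parameters \cite{Kato}. Most recently Bowman, Daugherty, De Visscher, Muth and Poulain d'Andecy \cite{BDDMP} graded the symplectic blob algebra and conjectured an algorithm for its graded irreducible characters. As they explain, the calculation of the irreducible modules at roots of unity has long been open.

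Here we compute the irreducible characters and the decomposition numbers with no restriction on $\delta,s_1,s_2$ or on the characteristic. After the definitions in Section~\ref{sec:def}, we label the irreducible representations in Section~\ref{sec:standard}. The answer then depends on whether the $s_i$ are \emph{integral}, that is, of the form $[\omega_i]/[\omega_i+1]$ with $\omega_i\in\Z$. In Section~\ref{sec:paths} we assume that one of them is not. The path basis of \cite{dGN} is then sufficient, and Theorem~\ref{thm:paths} shows that all decomposition numbers are $0$ or $1$.

The main case is that of two integral weights at a root of unity, where the path basis does not exist. In Section~\ref{sec:seams} we replace each boundary by a bundle of extra lines carrying a Jones-Wenzl projector. This can be done with two complementary widths on each side. Theorems~\ref{thm:irreps} and \ref{thm:Wb} show that the four resulting functors, applied to irreducible TL modules, produce all the irreducible 2BTL modules outside the generic family. The decomposition numbers are given in Theorems~\ref{thm:Wn} and \ref{thm:Wb}. In Section~\ref{sec:infinite} we deduce the remaining case, integral weights away from roots of unity, by reduction to a finite field.

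The use of a projector as a boundary is not new. It occurs in \cite{JS} and underlies the seam algebras of \cite{MRR,LS} and their generalisations \cite{FP,Sp2}. Some TL quotients of the symplectic blob algebra were found in \cite{GMP1}. Our contribution is to show that quotients of this kind detect all the non-generic irreducible representations, and to recover the standard modules from them. We do not treat the grading of \cite{BDDMP}. Thus we solve the ungraded problem to which their conjecture is addressed, but do not prove the graded conjecture itself.

\section{Definition of algebras}
\label{sec:def}

\subsection{Generators and parameters}

Throughout, $\kk$ is an algebraically closed field of characteristic $p\ge0$, and $\delta,s_1,s_2\in\kk$ are arbitrary.

\begin{defn}
For $N\ge2$ the 2BTL algebra $A_N$ has generators $e_0,\dots,e_N$ and relations
\begin{gather*}
e_0^2=s_1e_0,\qquad e_N^2=s_2e_N,\qquad e_ie_j=e_je_i\quad(|i-j|>1),\\
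e_i^2=\delta e_i,\qquad e_ie_{i\pm1}e_i=e_i\quad(1\le i\le N-1).
\end{gather*}
\end{defn}

\begin{defn}
The $q$-numbers are defined by $[0]=0$, $[1]=1$ and $[k+1]+[k-1]=\delta[k]$. Let $\ell$ be the least positive integer with $[\ell]=0$, and put $\ell=\infty$ if there is none. We call $s_i$ \emph{integral} if $s_i[\omega_i+1]=[\omega_i]$ for some $\omega_i\in\Z$.
\end{defn}

Consecutive $q$-numbers never vanish together, so in the integral case $[\omega_i+1]\ne0$. We refer to $\ell<\infty$ as the root of unity case. In that case $[k+\ell]=\pm[k]$ with a sign independent of $k$, and we take $0\le\omega_i\le\ell-2$.

\subsection{The diagram category}

It is convenient to treat all $N$ together. A \emph{diagram} from $N$ to $N'$ is a set of disjoint lines in a rectangle, taken up to isotopy. They pair up $N$ points on the lower edge, $N'$ points on the upper edge, and an even number of points on each of the two sides, which we call walls. No line joins a wall to itself. A line between the two walls is \emph{horizontal}, and one between the lower and upper edges is a \emph{through line}. A segment of a wall is even or odd according to the number of marked points below it.

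To form $xx'$ we place $x$ above $x'$ and remove each closed loop with a factor $\delta$. An arc from a wall to itself is removed with a factor $1$ if the segment just below it is even. Otherwise it is removed with a factor $s_1$ on the left and $s_2$ on the right. This defines a linear category $\cA$, and $\End_{\cA}(N)=A_N$ for $N\ge2$ by \cite[Proposition 3.5]{dGN}. We use the same formula to define $A_0$ and $A_1$. Reflection in a horizontal axis is written $x\mapsto x^T$.

We write $e_L$ and $e_R$ for $e_0$ and $e_N$. In these diagrams the first or the last line is cut and both ends are attached to the wall. Grouping the points of each wall in consecutive pairs shows that $\cA$ is generated by $e_L$, $e_R$ and the TL diagrams. We have $A_0=\kk[\beta]$, where $\beta$ is a pair of horizontal lines. The algebra $A_1$ is generated by $e_L$ and $e_R$ subject only to their quadratic relations.

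\subsection{Walls}

We shall build representations in the following way. Let $\mathcal C$ be a linear monoidal category. Let $X$ be an object with morphisms $\cup:\mathbf 1\to X\otimes X$ and $\cap:X\otimes X\to\mathbf 1$ which satisfy the two zigzag identities and $\cap\cup=\delta$.

\begin{defn}
A \emph{left wall} consists of objects $Y_0,Y_1$ and morphisms $\alpha:Y_0\otimes X\to Y_1$ and $\gamma:Y_1\to Y_0\otimes X$ such that
\begin{equation}
\label{eq:wall}
\alpha\gamma=s_1,\qquad (1\otimes\cap)(\gamma\alpha\otimes1)(1\otimes\cup)=1_{Y_0}.
\end{equation}
A \emph{right wall} $(Y_0',Y_1',\alpha',\gamma')$ is the mirror image of this, with $s_2$ in place of $s_1$.
\end{defn}

\begin{lemma}
\label{lem:wall}
A left and a right wall define a linear functor $\cA\to\mathcal C$ with
\[
N\mapsto Y_0\otimes X^{\otimes N}\otimes Y_0',\qquad e_L\mapsto\gamma\alpha\otimes1,\qquad e_R\mapsto1\otimes\gamma'\alpha'.
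\]
\end{lemma}

\begin{proof}
Label the even and odd segments of the left wall by $Y_0$ and $Y_1$. At a marked point with an even segment below it, let the line arrive from below and place $\alpha$ there. At the other points let it leave upwards and place $\gamma$. Do the same on the right. Reading upwards gives a morphism of $\mathcal C$, which is invariant under isotopy by the zigzag identities. An innermost arc just above an odd or an even segment is, respectively, the first or the second expression in \eqref{eq:wall}. Hence the rules of composition are respected.
\end{proof}

\section{Standard modules}
\label{sec:standard}

\subsection{Labelling of the irreducible representations}

This subsection recasts the cellular structure of \cite{MGP,dGN}, along the lines of \cite{GL}, in a form which does not require any parameter to be non-zero.

The \emph{width} of a diagram is the least number of crossings with a curve which runs from an even segment of the left wall to an even segment of the right wall. For $d\ge1$ let $H(N,d)$ be the set of diagrams from $d$ to $N$ with $d$ through lines. Let $H(N,0)$ be the set of diagrams from $0$ to $N$ with at most one horizontal line.

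\begin{lemma}
\label{lem:width}
The width of a product is at most that of either factor. A diagram from $N$ to $N'$ of width $d$ is uniquely of the form $x'gx^T$, where $x\in H(N,d)$, $x'\in H(N',d)$ and $g$ is a diagram in $A_d$ of width $d$. For $d\ge2$ the possible $g$ are $1,e_L,e_R,e_Le_R$.
\end{lemma}

\begin{proof}
A curve for one factor is also a curve for the stacked picture. Removing a loop or an innermost arc causes no difficulty unless the curve ends on an even segment enclosed by that arc. In this case it crosses the arc, and after the removal we move its end to a neighbouring even segment at the cost of one crossing.

Call a wall odd if it is reached by an odd number of lines from the upper edge. If there is no horizontal line, the width is the number of through lines plus the number of odd walls. Otherwise it is $0$ or $1$, according to the parity of $N$. For $d\ge1$ the factor $x'$ must be the upper half of the diagram, with the innermost line to each odd wall turned into a through line. For $d=0$ one instead adds a horizontal line if the walls are odd. The lower half gives $x$ in the same way, and $g$ is what remains.
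\end{proof}

Let $\bar A_d$ be the quotient of $A_d$ by the diagrams of width less than $d$. By the lemma, the corresponding quotient $\overline{\Hom}(d,N)$ of $\Hom(d,N)$ is a free right $\bar A_d$-module with basis $H(N,d)$.

The irreducible representations of $\bar A_0=A_0$ are given by $\beta\mapsto b\in\kk$. For $d\ge1$ and a pair of signs $\eps=(\eps_1,\eps_2)$ there is a one dimensional representation $\chi_\eps$ of $\bar A_d$. It sends $e_L$ to $0$ if $\eps_1=+$ and to $s_1$ if $\eps_1=-$, and likewise $e_R$ to $0$ or $s_2$. To avoid repetition we call $\eps$ \emph{admissible} if $\eps_i=+$ whenever $s_i=0$. For $d\ge2$ the algebra $\bar A_d$ is commutative, so it has no other irreducible representations.

The algebra $\bar A_1=A_1$ also has the two dimensional representations $E_b$, given by
\[
e_Lv=s_1v,\qquad e_Lv'=bv,\qquad e_Rv=v',\qquad e_Rv'=s_2v'.
\]
The factors of $E_0$ are $\chi_{+-},\chi_{-+}$, and those of $E_{s_1s_2}$ are $\chi_{++},\chi_{--}$. The other $E_b$ are irreducible, since $b$ is the trace of $e_Le_R$. Now $A_1$ is spanned by $1,e_L,e_R,e_Le_R$ over the polynomials in the central element $e_Le_R+e_Re_L-s_2e_L-s_1e_R$. So its irreducible representations have dimension at most two. Taking $v$ in the image of $e_L$ shows that those of dimension two are among the $E_b$.

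A \emph{module} will mean a linear functor $U$ from $\cA$ to vector spaces. Its value $U_N$ is a representation of $A_N$, which we call its \emph{level} $N$. There are no morphisms between objects of different parity. We therefore fix the parity of $N$, and write $N_0\in\{0,1\}$ for the lowest level. The letters $n,m$ always denote integers of the parity opposite to $N$.

\begin{defn}
For a representation $\chi$ of $\bar A_d$ put $\Delta(d,\chi)_N=\overline{\Hom}(d,N)\otimes_{\bar A_d}\chi$. The \emph{standard modules} are
\[
W^n_\eps=\Delta(n+1,\chi_\eps)\quad(n\ge0),\qquad
W(b)=\begin{cases}\Delta(0,b)&N\text{ even},\\ \Delta(1,E_b)&N\text{ odd}.\end{cases}
\]
\end{defn}

At level $N$ these include the half-diagram modules $W^{(N,n)}_{\eps_1,\eps_2}$ and $W^{(N)}(b)$ of \cite{dGN}. A \emph{path} is a sequence $(h_0,\dots,h_N)$ with $h_0=0$ and $h_i-h_{i-1}=\pm1$. For $n$ of either sign let $K_N(n)$ be the number of paths with $h_N>n$. By \cite[Section 4.2]{dGN},
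\[
\dim(W^n_\eps)_N=K_N(n),\qquad \dim W(b)_N=2^N=K_N(n)+K_N(-n).
\]

\begin{prop}
\label{prop:labels}
Each $W^n_\eps$ has a unique simple quotient $L^n_\eps$. Each $W(b)$ has a unique simple quotient $L(b)$, where for $N$ odd we exclude $b=0$ and $b=s_1s_2$. The irreducible representations of $A_N$ are, without repetition, the $L(b)_N$ and the $(L^n_\eps)_N$ with $0\le n<N$ and $\eps$ admissible.
\end{prop}

\begin{proof}
If $\chi$ is irreducible, a submodule of $\Delta(d,\chi)$ is proper exactly when it vanishes at level $d$. So there is a unique simple quotient. Conversely, let $d$ be the first non-zero level of a simple module $L$. Then $\chi=L_d$ is an irreducible representation of $\bar A_d$, and $L$ is a quotient of $\Delta(d,\chi)$.

As in any linear category, $L\mapsto L_N$ is a bijection from the simple modules with $L_N\ne0$ to the irreducible representations of $A_N$. Finally $d$ is a retract of $d+2$, by a zigzag if $d\ge1$ and by $\cap e_L\cup=1$ if $d=0$. Hence $L_N\ne0$ for all $N\ge d$.
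\end{proof}

We shall often use the fact, just proved, that a simple module is identified by its first non-zero level.

\subsection{Characters}

If the levels of $U$ are finite dimensional, we write $(U:L)$ for the multiplicity of a simple module $L$ in $U$. The \emph{character} of $U$ is the formal sum $\ch U=\sum_L(U:L)L$. Only finitely many terms contribute at each level.

\begin{lemma}
\label{lem:spec}
Let $U,U'$ be modules defined over an integral domain $R$, with levels which are projective of finite rank. If $\ch U\le\ch U'$ over an algebraic closure of the fraction field of $R$, then the same holds after any specialisation $R\to\kk$. In particular, linear relations between characters are preserved.
\end{lemma}

\begin{proof}
By the density theorem, the inequality holds if and only if the characteristic polynomial of each element of each $A_N$ on $U_N$ divides that on $U'_N$. Apply this to linear combinations of diagrams with indeterminate coefficients. Divisibility of monic polynomials is preserved by specialisation.
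\end{proof}

\subsection{The exceptional values of $b$}

For $h\in\Z$ put $a_h=s_1[h+1]-[h]$. Then $a_{-1}=1$, $a_0=s_1$ and $a_{h+1}+a_{h-1}=\delta a_h$. Define $u_n^\pm$ by
\begin{equation}
\label{eq:u}
u_n^++u_n^-=s_2a_n,\qquad u_{n-2}^++u_n^-=a_{n-1},
\end{equation}
starting from $u_{-1}^+=b$ for $N$ even and from $u_0^-=b$ for $N$ odd. Each of them is the sum of $b$ or $-b$ and a polynomial in $\delta,s_1,s_2$ with integer coefficients.

\begin{defn}
For $n$ of either sign, let $b^n_\eps$ be the value of $b$ at which $u^{\eps_1\eps_2}_{\eps_1n}$ vanishes. These values are called \emph{exceptional}.
\end{defn}

Clearly $b^n_\eps=b^{-n}_{-\eps}$. In the parametrisation $s_i=[\omega_i]/[\omega_i+1]$ of \cite{dGN}, where $[x]=(q^x-q^{-x})/(q-q^{-1})$ and $\omega_i$ need not be an integer, the solution of \eqref{eq:u} is
\[
u_n^\pm=\pm\frac{[(\omega_1-n\pm\omega_2+\theta)/2]\,[(\omega_1-n\pm\omega_2-\theta)/2]}{[\omega_1+1][\omega_2+1]}.
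\]
Here $b=b(\theta)$ is the affine function of $q^\theta+q^{-\theta}$ which appears in \cite[Theorem 4.1]{dGN}. It follows that
\begin{equation}
\label{eq:btheta}
b^n_\eps=b(-n+\eps_1\omega_1+\eps_2\omega_2).
\end{equation}
So the polynomials $b^n_\eps$ are distinct apart from $b^n_\eps=b^{-n}_{-\eps}$. They are also unchanged when $(s_1,\eps_1)$ and $(s_2,\eps_2)$ are interchanged.

For $n<0$ we \emph{define} a virtual character $\ch W^n_\eps$ by
\begin{equation}
\label{eq:virtual}
\ch W^n_\eps+\ch W^{-n}_{-\eps}=\ch W(b^n_\eps).
\end{equation}
This relation then holds for all $n$. Indeed, for $b=b^0_\eps$ the factors of $E_b$ are $\chi_\eps$ and $\chi_{-\eps}$, and $\Delta(1,\cdot)$ is exact.

\section{The path representation}
\label{sec:paths}

Until Corollary~\ref{cor:generic} we assume that $s_1$ is not integral, so that no $a_h$ vanishes. The case in which $s_2$ is not integral follows by reflection.

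\subsection{Action of the generators}

The following module is a version of the path representation of \cite[Section 5]{dGN}. It is written so as to make sense also when $q^2=1$, or when $s_i$ is not of the form $[\omega_i]/[\omega_i+1]$.

\begin{prop}
There is a module $P(b)$ whose level $N$ has the paths of length $N$ as a basis. TL diagrams preserve the final height, and the generators act on a path $\pi$ as follows.
\begin{itemize}
\item $e_L\pi=s_1\pi$ if $h_1=-1$, and $e_L\pi=0$ if $h_1=1$.
\item For $0<i<N$, we have $e_i\pi=0$ unless $h_{i-1}=h_{i+1}=h$. In that case $e_i\pi=(a_{h+1}\pi_++a_{h-1}\pi_-)/a_h$, where $\pi_\pm$ is obtained by setting $h_i=h\pm1$.
\item If $h_{N-1}=n$ then $e_R\pi=(u_n^+\pi_++u_n^-\pi_-)/a_n$, where $\pi_\pm$ is obtained by setting $h_N=n\pm1$.
\end{itemize}
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:wall} to $\Z\times\Z$-graded vector spaces, tensored in the manner of matrices. Let $X$ have the steps $(h,h\pm1)$ as a basis, and put
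\[
\cup(1_h)=\sum_{h'=h\pm1}a_{h'}\,(h,h',h),\qquad \cap(h,h',h)=a_h^{-1}1_h .
\]
The zigzag identities and $\cap\cup=\delta$ are immediate.

Let $Y_0$ and $Y_1$ be lines in degrees $(0,0)$ and $(0,-1)$. Let $\alpha$ be the projection and $\gamma$ be $s_1$ times the inclusion. Then \eqref{eq:wall} holds because $s_1a_{-1}/a_0=1$. Let $Y_0'$ have a line in each degree $(h,0)$ with $h\equiv N$, and $Y_1'$ a line in each degree $(n,0)$. Let $\alpha'$ send both steps $(n,n\pm1)$ to the basis vector at $n$, and let $\gamma'$ send this vector to $a_n^{-1}\sum_\pm u_n^\pm(n,n\pm1)$. The two conditions on a right wall are then the equations \eqref{eq:u}.
\end{proof}

\subsection{Composition factors}

Call $n$ a \emph{cut} if $u_n^+u_n^-=0$. If $u_n^+=0$ the paths ending below $n$ span a submodule, and if $u_n^-=0$ those ending above $n$ do. The cuts divide the integers $h\equiv N$ into intervals. For each interval $I$, the paths ending in $I$ are therefore a basis of a subquotient $P(b,I)$.

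\begin{thm}
\label{thm:paths}
Suppose that $s_1$ is not integral. The modules $P(b,I)$ are simple, and every simple module is one of them. More precisely, $L^n_\eps=P(b^n_\eps,I)$ where $\eps_1(n+1)\in I$, and $L(b)=P(b,I)$ where $N_0\in I$. Moreover
\begin{equation}
\label{eq:pathdec}
\ch W(b)=\sum_I\ch P(b,I),\qquad
\ch W^n_\eps=\sum_{I\subset\{h\,:\,\eps_1h>n\}}\ch P(b^n_\eps,I)\quad(n\ge0),
\end{equation}
and these sums are multiplicity free.
\end{thm}

\begin{proof}
Let $P_{N,h}$ be the span of the paths ending at $h$, and let $B_N$ be generated by $e_0,\dots,e_{N-1}$. We claim that the non-zero $P_{N,h}$ are irreducible and inequivalent over $B_N$. For $N=1$ this holds because $s_1=a_0\ne0$. For $N>1$ the restriction to $B_{N-1}$ is $P_{N-1,h-1}\oplus P_{N-1,h+1}$, which determines $h$. If both summands are non-zero there are paths with $h_{N-2}=h$, and $e_{N-1}$ has non-zero entries from each summand to the other. The claim follows by induction.

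If $n$ is not a cut and $|n|<N$, then $e_R$ connects $P_{N,n-1}$ and $P_{N,n+1}$ in both directions. So each level of $P(b,I)$ is irreducible or zero. Since each level is a retract of the next, $P(b,I)$ is simple.

Suppose $b=b^n_\eps$ with $n\ge0$, and $\eps_1(n+1)\in I$. Then $\eps_1n$ is a cut, and the first non-zero level of $P(b,I)$ is spanned by the straight path of length $n+1$. On it $e_L$ and $e_R$ act by $\chi_\eps$, so the module is $L^n_\eps$. If $N$ is even and $0\in I$, then $\beta=\cap e_Le_R\cup$ acts on level $0$ by $u_{-1}^+=b$. If $N$ is odd then $u_0^+u_0^-=b(s_1s_2-b)$. When this is non-zero and $1\in I$, level $1$ is irreducible of dimension two, and the trace of $e_Le_R$ is $u_0^-=b$. In both cases we obtain $L(b)$. This accounts for all the intervals, and for fixed $b$ different intervals have different labels.

Now let $\delta,s_1,s_2$ be indeterminates. Then $b^n_\eps$ has only one cut, so $L^n_\eps$ is the path module on the half-line $\eps_1h>n$. Its dimension is $K_N(n)$, and hence it equals $W^n_\eps$. In the same way $P(b)\cong W(b)$ when $b$ is also an indeterminate. All these modules are defined once the $a_h$ are inverted, so Lemma~\ref{lem:spec} gives \eqref{eq:pathdec}.
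\end{proof}

The criterion of \cite[Corollary 5.18]{dGN} now extends to all parameters.

\begin{corol}
\label{cor:generic}
Let $\delta,s_1,s_2$ be arbitrary. Then $\ch W^n_\eps\le\ch W(b^n_\eps)$ for $n\ge0$. The representation $W(b)_N$ is irreducible if and only if $b\ne b^n_\eps$ for all $\eps$ and all $0\le n<N$.
\end{corol}

\begin{proof}
The inequality holds for indeterminate parameters, and so always by Lemma~\ref{lem:spec}. It gives reducibility at the stated points, because $0<K_N(n)<2^N$.

For the converse put $R=\Z[\delta,s_1,s_2,b]$, and let $G\in R$ be the determinant of
\[
W(b)_N\to\bigoplus_{x\in H(N,N_0)}W(b)_{N_0},\qquad v\mapsto(x^Tv)_x .
\]
When $W(b)_{N_0}$ is irreducible, the kernel is level $N$ of the maximal submodule. Thus $G\ne0$, and it suffices to show that each prime factor $g$ of $G$ divides some $b-b^n_\eps$ with $0\le n<N$.

Work over an algebraic closure of the fraction field of $R/(g)$. If both $s_i$ were integral there, $g$ would divide $s_1[j+1]-[j]$ and $s_2[j'+1]-[j']$ for some $j,j'$. It would then lie in $\Z[\delta]$ and divide two consecutive $q$-numbers, which is impossible. So Theorem~\ref{thm:paths} or its reflection applies. Since $G=0$ in this field, $b$ equals one of the stated values there.
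\end{proof}

\section{Irreducible representations at roots of unity}
\label{sec:seams}

In this section and the next, $\ell<\infty$ and both $s_i$ are integral.

\subsection{The ordinary Temperley-Lieb algebra}

Let $\mathcal T$ be the category of TL diagrams, with direct sums and images of idempotents adjoined, and let $X$ be a single line. For $k<\ell$ we have the Jones-Wenzl projectors \cite{We}, given by $f_0=1$, $f_1=1$ and
\begin{equation}
\label{eq:wenzl}
f_k=f_{k-1}-\frac{[k-1]}{[k]}f_{k-1}e_{k-1}f_{k-1}.
\end{equation}
They are killed by cups and caps, and the partial trace of $f_k$ is $\frac{[k+1]}{[k]}f_{k-1}$. For $1\le r\le\ell$ let $V_r$ be the image of $f_{r-1}$, and put $V_0=0$. For $1\le r<\ell$, both $V_r\otimes X$ and $X\otimes V_r$ are isomorphic to $V_{r+1}\oplus V_{r-1}$.

For $x\ge1$ let $S(x)$ be the standard TL module with $x-1$ through lines, regarded as a functor on $\mathcal T$. Let $D(x)$ be its simple quotient, and put $S(0)=0$.

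\begin{defn}
Let $k\ge1$. If $p=0$ put $\Sigma(k)=\{k\}$. If $p>0$ write $k=k_jp^j+\dots+k_0$ in base $p$, with $k_j\ne0$, and put
\[
\Sigma(k)=\{k_jp^j\pm k_{j-1}p^{j-1}\pm\dots\pm k_0\}.
\]
Let $\tau(k)$ be the sum of the elements of $\Sigma(k)$, and let $\tau(0)=1$. For $z=k\ell+z_0\ge1$ with $0\le z_0<\ell$, put
\[
\supp(z)=\{z\}\quad(k=0),\qquad \supp(z)=\{k'\ell\pm z_0:k'\in\Sigma(k)\}\quad(k\ge1).
\]
\end{defn}

We use the following known result.

\begin{thm}[{\cite{CGM}, \cite[Theorem 8.4]{Sp1}}]
\label{thm:TL}
The multiplicity of $D(z)$ in $S(x)$ is $1$ if $x\in\supp(z)$, and $0$ otherwise.
\end{thm}

Put $\wc x=(t^x-t^{-x})/(t-t^{-1})$. The tilting characters $T(z)=\sum_{x\in\supp(z)}\wc x$ are a basis of the symmetric Laurent polynomials in $t$. The dimension of $S(x)$ on $X^{\otimes M}$ is the coefficient of $\wc x$ in $\wc2^M$. By Theorem~\ref{thm:TL}, that of $D(z)$ is the coefficient of $T(z)$.

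\subsection{Projectors as boundaries}

\begin{defn}
For a pair of signs $\eps$ put
\[
r_i=r_i^\eps=\begin{cases}\ell-\omega_i&\text{if }\eps_i=+,\\ \omega_i&\text{if }\eps_i=-,\end{cases}
\qquad r^\eps=r_1^\eps+r_2^\eps .
\]
\end{defn}

In both cases we have
\begin{equation}
\label{eq:sr}
s_i=\frac{[r_i]}{[r_i-\eps_i]},\qquad 1\le r_i-\eps_i\le\ell-1 .
\end{equation}
The pair $\eps$ is admissible exactly when $r_1,r_2\ge1$. For such a pair we define a left wall in $\mathcal T$, with $Y_0=V_r$ and $Y_1=V_{r-\eps_1}$, where $r=r_1$.
\begin{itemize}
\item If $\eps_1=+$, let $\alpha$ join the last line of $V_r$ to $X$ by a cap, and let $\gamma$ be its reflection.
\item If $\eps_1=-$, let $\alpha=f_r$ and $\gamma=s_1f_r$.
\end{itemize}
In each case \eqref{eq:wall} follows from \eqref{eq:sr} and the formula for the partial trace. With the analogous right wall, Lemma~\ref{lem:wall} gives a functor
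\[
\Phi_\eps:\cA\to\mathcal T,\qquad N\mapsto V_{r_1}\otimes X^{\otimes N}\otimes V_{r_2}.
\]

\begin{prop}
\label{prop:full}
The functor $\Phi_\eps$ is surjective on every space of morphisms.
\end{prop}

\begin{proof}
See Appendix~\ref{app:full}.
\end{proof}

Put $S_\eps(x)=S(x)\circ\Phi_\eps$ and $D_\eps(z)=D(z)\circ\Phi_\eps$. If $\eps$ is not admissible we take both to be zero.

\begin{thm}
\label{thm:irreps}
Let $\eps$ be admissible. Each module $D_\eps(z)$ is simple or zero, and its dimensions are given by
\begin{equation}
\label{eq:dim}
\wc{r_1}\wc2^N\wc{r_2}=\sum_{z\ge1}\dim D_\eps(z)_N\;T(z).
\end{equation}
For every $n\ge0$ we have
\[
L^n_\eps\cong D_\eps(n+r_1+r_2).
\]
\end{thm}

\begin{proof}
The restriction of a simple module to a full subcategory is simple or zero. So the first statement follows from Proposition~\ref{prop:full}. The rule for $V_r\otimes X$ is the recursion satisfied by $\wc r$, and \eqref{eq:dim} follows by induction on $r_1$ and $r_2$.

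Let $z=n+r_1+r_2$. The object $\Phi_\eps(N)$ has $N+r_1+r_2-2$ lines, and $D(z)$ vanishes on fewer than $z-1$ lines. Hence $D_\eps(z)$ vanishes below level $n+1$. On exactly $z-1$ lines $D(z)$ is one dimensional, every diagram with a cap acts as zero, and every Jones-Wenzl projector acts as the identity. So $e_L$ acts as $0$ if $\eps_1=+$ and as $s_1$ if $\eps_1=-$, and likewise for $e_R$. The first non-zero level is therefore $\chi_\eps$, at level $n+1$.
\end{proof}

The modules $L(b)$ will be identified in Theorem~\ref{thm:Wb}.

\section{Decomposition numbers}
\label{sec:dec}

\subsection{A four-term identity}

It is now better to label by $y=n+r^\eps$, and we write $b_\eps(y)=b^n_\eps$. For indeterminate $\delta$, the values \eqref{eq:sr} correspond to putting $-\eps_ir_i$ in place of $\omega_i$ in \eqref{eq:btheta}. This gives
\begin{equation}
\label{eq:bsame}
b^n_\eps=b^{n+2r_1}_{-\eps_1,\eps_2}=b^{n+2r_2}_{\eps_1,-\eps_2}=b^{n+2r_1+2r_2}_{-\eps},
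\end{equation}
and these identities specialise to $\kk$. Together with $b^n_\eps=b^{-n}_{-\eps}$ they show that, if $\eps'$ differs from $\eps$ in exactly one sign,
\begin{equation}
\label{eq:bsym}
b_\eps(y)=b_\eps(-y)=b_{\eps'}(y+\ell).
\end{equation}

\begin{prop}
\label{prop:four}
For any $\eps$ and any $y=n+r_1+r_2\ge0$,
\begin{equation}
\label{eq:four}
\ch S_\eps(y)=\ch W^n_\eps-\ch W^{n+2r_1}_{-\eps_1,\eps_2}-\ch W^{n+2r_2}_{\eps_1,-\eps_2}+\ch W^{n+2r_1+2r_2}_{-\eps}.
\end{equation}
\end{prop}

\begin{proof}
See Appendix~\ref{app:four}.
\end{proof}

Changing $\eps_i$ and adding $2r_i$ to $n$ has the effect of adding $\ell$ to $y$. Let us sum \eqref{eq:four} over all labels obtained by doing this $i_1\ge0$ times on the left and $i_2\ge0$ times on the right. The sum is finite at each level, and its right side telescopes. For a pair of signs $\eta$ let $c=c(\eps,\eta)\in\{0,1,2\}$ be the number of places in which it differs from $\eps$. There are $j+1$ pairs $(i_1,i_2)$ with $i_1+i_2=c+2j$ which lead to $\eta$. Thus, for $y\ge0$,
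\begin{equation}
\label{eq:inverse}
\ch W^n_\eps=\sum_\eta\sum_{j\ge0}(j+1)\ch S_\eta\bigl(y+(c+2j)\ell\bigr).
\end{equation}

\subsection{The modules $W^n_\eps$}

\begin{thm}
\label{thm:Wn}
Let $n,m\ge0$ and let $\eta$ be admissible. Put $y=n+r^\eps$, $z=m+r^\eta$ and $c=c(\eps,\eta)$. Then
\[
(W^n_\eps:L^m_\eta)=\sum_{\substack{j\ge0\\ y+(c+2j)\ell\,\in\,\supp(z)}}(j+1).
\]
\end{thm}

\begin{proof}
Composition with $\Phi_\eta$ is exact, so we may expand each term of \eqref{eq:inverse} by Theorem~\ref{thm:TL}. The operations which led to \eqref{eq:inverse} never decrease $n$. Hence every term $S_\eta(x)$ has $x\ge r^\eta$, and all of its factors $D_\eta(z)$ have $z\ge r^\eta$. They are identified by Theorem~\ref{thm:irreps}.
\end{proof}

\subsection{The modules $W(b)$}

\begin{lemma}
\label{lem:Lb}
Let $r_i=r_i^\eta$ and suppose that
\begin{equation}
\label{eq:range}
|r_1-r_2|<z<r_1+r_2,\qquad\text{and either}\quad z\ge\ell\quad\text{or}\quad z<2\ell-r_1-r_2 .
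\end{equation}
Then $D_\eta(z)\cong L(b_\eta(z))$.
\end{lemma}

\begin{proof}
The first condition says that only the first of the four upper indices in \eqref{eq:four} is negative, and the others are positive. So $S_\eta(z)$ and $W(b_\eta(z))$ have the same factors at level $N_0$.

Let $D_\eta(z')$ be a factor of $S_\eta(z)$ with $z'>z$. If $z'\le2\ell$ then $\supp(z')\subset\{z',2\ell-z'\}$, so that $z<\ell$ and $z'=2\ell-z>r_1+r_2$. If $z'>2\ell$ then again $z'>r_1+r_2$. Such a factor vanishes at level $N_0$. So the simple module $D_\eta(z)$ has the same lowest level as $W(b_\eta(z))$.
\end{proof}

\begin{thm}
\label{thm:Wb}
If $b$ is not exceptional then $L(b)=W(b)$. If $b$ is exceptional and $L(b)$ is defined, then $L(b)\cong D_\eta(z)$ for some $(\eta,z)$ satisfying \eqref{eq:range} and $b=b_\eta(z)$. Apart from $L(b)$, which occurs once when it is defined, the factors of $W(b)$ are given by
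\[
(W(b):L^m_\eta)=\begin{cases}\tau\bigl(\lfloor(m+r^\eta)/\ell\rfloor\bigr)&\text{if }b=b^m_\eta,\\0&\text{otherwise,}\end{cases}
\]
where $m\ge0$ and $\eta$ is admissible.
\end{thm}

\begin{proof}
The first statement is Corollary~\ref{cor:generic}, and the multiplicity of $L(b)$ can be read off at level $N_0$. Let $b$ be exceptional. By \eqref{eq:bsym} we may write $b=b_\eps(y)$ with $0\le y\le\ell$. The two terms on the left of \eqref{eq:virtual} have the labels $(\eps,y)$ and $(-\eps,2\ell-y)$. Applying \eqref{eq:inverse} to both gives
\[
\ch W(b)=\sum_\eta\Biggl(\sum_{i\ge0}\frac{i+2-c}2\ch S_\eta(i\ell+y)+\sum_{i\ge1}\frac{i-2+c}2\ch S_\eta(i\ell-y)\Biggr),
\]
where $c=c(\eps,\eta)$ and $i\equiv c\pmod2$.

For $k\ge1$ consider the two terms whose arguments are placed symmetrically about $k\ell$. These arguments are $k\ell\pm y$ if $k\equiv c$, and $k\ell\pm(\ell-y)$ otherwise. In both cases the two coefficients add up to $k$, whether or not the arguments coincide. The only term with a non-zero coefficient and argument less than $\ell$ is $S_\eps(y)$, if $y<\ell$, and its coefficient is $1$. Theorem~\ref{thm:TL} therefore gives
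\begin{equation}
\label{eq:Wb}
\ch W(b)=\ch F+\sum_\eta\ \sum_{\substack{z\ge\ell\\ z\equiv\pm(y+c\ell)\bmod2\ell}}\tau\bigl(\lfloor z/\ell\rfloor\bigr)\ch D_\eta(z),
\end{equation}
where $F=D_\eps(y)$ if $0<y<\ell$, and $F=0$ otherwise.

Every term of the double sum has $b_\eta(z)=b$, by \eqref{eq:bsym}. A non-zero term is $L^{z-r^\eta}_\eta$ if $z\ge r^\eta$. If $z<r^\eta$ it satisfies \eqref{eq:range}, and so it is $L(b)$.

The double sum is unchanged if we change one sign of $\eps$ and replace $y$ by $\ell-y$. So $F$ is the same for the four choices of $(\eps,y)$ obtained in this way. If $y\ge r^\eps$ for one of them, then $F$ is zero or is $L^n_\eps$ with $n+r^\eps<\ell$. If $y<r^\eps$ for all four, these inequalities together say that
\[
|r_1-r_2|<y<\min(r_1+r_2,\,2\ell-r_1-r_2),
\]
and $F=L(b)$ by Lemma~\ref{lem:Lb}. When $L(b)$ is defined it must occur in \eqref{eq:Wb}, so it has the stated form. We also see that $L^m_\eta$ occurs only if $b=b^m_\eta$.

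Finally suppose that $b=b^m_\eta$, and put $z=m+r^\eta$. We may take $\eps=\eta$ and $y\equiv\pm z\pmod{2\ell}$. If $z\ge\ell$ then $L^m_\eta$ is a term of the double sum and is different from $F$. If $z<\ell$ then it is equal to $F$ and does not occur in the double sum.
\end{proof}

\begin{example}
Let $\delta=s_1=s_2=b=1$ and let $N$ be even. Then $\ell=3$, $\omega_1=\omega_2=1$ and $b=b_{--}(1)$. At level $4$ the module $L(1)$ has dimension $1$. The modules $L^1_{++}$, $L^1_{+-}$ and $L^1_{-+}$ have dimension $4$ and occur once each. The one dimensional modules $L^3_{--}$ and $L^3_{++}$ occur once and twice. This accounts for $16=1+3\cdot4+1+2$.

For $m\equiv3,5\pmod6$ the multiplicity of $L^m_{--}$ is $\tau(\lfloor(m+2)/3\rfloor)$, which is unbounded. For $m=9$ it is $4$ if $p=2$ and $3$ otherwise.
\end{example}

\begin{remark}
In characteristic zero $\tau(k)=\max(k,1)$. In that case $D(z)=S(z)$ if $\ell$ divides $z$. Otherwise $\ch D(z)$ is the alternating sum of the $\ch S(x)$ over the integers $x\ge z$ with $x\equiv\pm z\pmod{2\ell}$, in increasing order. By \eqref{eq:four}, the dimension of every irreducible representation is then an explicit signed sum of the numbers $K_N(n)$.
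\end{remark}

\section{Integral parameters away from roots of unity}
\label{sec:infinite}

It remains to treat $\ell=\infty$ with $\omega_1,\omega_2\in\Z$. To a label $(n,\eps)$ we attach the three integers
\[
\rho_1=-\eps_1\omega_1,\qquad\rho_2=-\eps_2\omega_2,\qquad\rho_3=-n-\rho_1-\rho_2 .
\]
For $J\subset\{1,2,3\}$ put $n^J=n+2\sum_{i\in J}\rho_i$, and let $\eps^J$ be obtained by changing $\eps_i$ for $i\in J\cap\{1,2\}$. Passing to $(n^J,\eps^J)$ changes the sign of $\rho_i$ for $i\in J$ and leaves the others fixed.

\begin{thm}
\label{thm:infinite}
Let $\ell=\infty$, let both $s_i$ be integral, let $n\ge0$ and let $\eps$ be admissible. Then
\[
\ch W^n_\eps=\sum_J\ch L^{n^J}_{\eps^J},\qquad
\ch L^n_\eps=\sum_J(-1)^{|J|}\ch W^{n^J}_{\eps^J},
\]
where $J$ runs over the subsets of $\{i:\rho_i>0\}$. The module $L^n_\eps$ occurs in $W(b)$ only if $b=b^n_\eps$. It then occurs twice if no $\rho_i$ is positive, and once otherwise.
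\end{thm}

\begin{proof}
Fix $N$ and $b$. For $W(b)_N$ and the finitely many non-zero $(W^m_\eta)_N$, choose bases adapted to composition series, in which equivalent factors are given by the same matrices. By the density theorem, each matrix unit of each factor is the image of an element of $A_N$ which kills the inequivalent factors. Choose a finitely generated subring $R\subset\kk$ containing
\begin{itemize}
\item $\delta,s_1,s_2,b$ and the coefficients of these elements,
\item the entries of the changes of basis and of their inverses,
\item the inverses of the non-zero differences $b-b^m_\eta$ with $0\le m<N$,
\item the inverses of $[1],\dots,[k]$, for some $k$ much larger than $N+|\omega_1|+|\omega_2|$.
\end{itemize}
Now reduce modulo a maximal ideal of $R$. The factors remain absolutely irreducible and inequivalent, and each remains a quotient of its standard module. So the multiplicities at level $N$ are unchanged. The residue field is finite, so $\ell$ has become finite and larger than $k$. We may therefore use Section~\ref{sec:dec}.

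We have $r_i=\rho_i$ if $\rho_i>0$, and $r_i=\ell+\rho_i$ otherwise. Thus $y=n+r^\eps=\nu\ell-\rho_3$, where $\nu$ is the number of $i\le2$ with $\rho_i\le0$. It follows that $\lfloor y/\ell\rfloor\le2$, with equality exactly when no $\rho_i$ is positive. Since $\tau(0)=\tau(1)=1$ and $\tau(2)=2$, Theorem~\ref{thm:Wb} gives the statement about $W(b)$.

For a second admissible label $(m,\eta)$ write $z=\nu'\ell-\rho_3'$ in the same way. Then $\nu+c\ge\nu'$, with equality exactly when $\rho_i>0$ for every changed sign. As $z<3\ell$, the set $\supp(z)$ consists of $z$ and, if $z\ge\ell$, its reflection in $\ell\lfloor z/\ell\rfloor$. So the sum in Theorem~\ref{thm:Wn} can only contain the term $j=0$. It does so exactly when $\nu+c=\nu'$ and either $\rho_3'=\rho_3$ or $\rho_3'=-\rho_3<0$. This is the first formula, and the second follows by inclusion-exclusion.
\end{proof}

Since $L(b)$ occurs once in $W(b)$, the theorem also gives its character and dimension. This completes the list of cases.

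\appendix

\section{Proof of Proposition~\ref{prop:full}}
\label{app:full}

The argument is a two-sided version of the one for seam algebras in \cite{MRR}; compare also \cite{FP}.

Take a TL diagram between $\Phi_\eps(N)$ and $\Phi_\eps(N')$. Cut it along two vertical lines, which separate the left and right projectors from the remaining points. With $r=r_1$, the left piece lies in the space
\[
H_j=\Hom(V_r,V_r\otimes X^{\otimes2j})
\]
for some $j$. We draw it with a projector at the bottom, one at the top, and $2j$ legs on the right. Let $H_j'\subset H_j$ be the span of the values of pictures with $2j$ legs and an even number of lines ending on the left wall. It suffices to prove $H_j'=H_j$. Indeed, the same then holds on the right, and gluing the three pieces gives the image of a combination of two-boundary diagrams.

Let $H_j''\subset H_j$ be the span of the diagrams in which an arc joins two legs. If $H_{j-1}'=H_{j-1}$ then $H_j''\subset H_j'$. Put $k=r-1$. Since the projectors kill cups and caps, $H_j=H_j''$ for $j>k$. For $j\le k$ there is just one further diagram $C_j$, in which the lower $j$ legs go to the lower projector and the upper $j$ legs go to the upper one. It remains to show, by induction, that $C_j\in H_j'$.

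The diagram $C_0$ is the identity. Let $k\ge1$. If $\eps_1=+$ then $\gamma\alpha=C_1$. If $\eps_1=-$ then \eqref{eq:wenzl} gives $\gamma\alpha\equiv-\frac{[r-1]}{[r+1]}C_1$ modulo $H_1''$. So $C_1\in H_1'$.

For $1\le j<k$ place $C_j$ above $C_1$. The result lies in $H_{j+1}'$ by induction. We expand its middle projector by the formula
\[
f_k=\sum_{i=1}^k(-1)^{k-i}\frac{[i]}{[k]}\,e_ie_{i+1}\cdots e_{k-1}f_{k-1}
\]
of \cite{FK}, which follows by iterating \eqref{eq:wenzl}. The factor $f_{k-1}$ is absorbed by the bottom projector. Above the middle projector, the first $k-j$ lines go to the top projector and the other $j$ are legs. The term with index $i<k$ has a cup on the lines $i,i+1$. So it vanishes if $i<k-j$, and it lies in $H_{j+1}''$ if $i>k-j$. The term $i=k$ also lies in $H_{j+1}''$, since its last line joins two legs. The remaining term is
\[
(-1)^j\frac{[k-j]}{[k]}\,C_{j+1}.
\]
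Its coefficient is non-zero because $0<k-j<\ell$. Hence $C_{j+1}\in H_{j+1}'$. \qed

\section{Proof of Proposition~\ref{prop:four}}
\label{app:four}

If $r_i=0$ then $s_i=0$, the characters do not depend on $\eps_i$, and the right side of \eqref{eq:four} cancels in pairs. If $y=0$ it vanishes by \eqref{eq:virtual} and \eqref{eq:bsame}. So we assume that $r_1,r_2,y\ge1$.

Let $\delta$ now be an indeterminate, and define $s_i$ by \eqref{eq:sr}. All the modules in question are defined over $\Z[\delta]$ with $[1],\dots,[\ell-1]$ inverted. By Lemma~\ref{lem:spec} we may work over an algebraic closure of $\mathbb Q(\delta)$. There $s_i\ne0$, all the $V_r$ exist, and $S(y)$ is simple. Appendix~\ref{app:full} still applies, so $S_\eps(y)$ is simple or zero.

For $N\ge2$ let $d_\eta(U_N)$ be the dimension of the joint eigenspace on which $e_L,e_R$ act by $\chi_\eta$. A virtual character is zero if it vanishes at level $N_0$ and all of its numbers $d_\eta$ vanish. To see this, consider the first level at which one of its constituents is non-zero. By Proposition~\ref{prop:labels} the constituents present there are distinct $\chi_\eta$, and the $d_\eta$ are their coefficients.

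\subsection{The joint eigenspaces}

The commuting idempotents $e_L/s_1$ and $e_R/s_2$ and their product have constant rank on a standard module. So we may compute $d_\eta$ for indeterminate parameters, using paths.

Consider $W^n_\eps$ with $n\ge0$, which is spanned by the paths with $\eps_1h_N>n$. The eigenvalue of $e_L$ requires $h_1=\eta_1$. Fix the path up to $h_{N-1}$. If $\eps_1h_{N-1}>n$ then $e_R$ has each of its two eigenvalues once. If $\eps_1h_{N-1}=n$ it has only the one with $\eta_2=\eps_2$. So we must count the paths from $h_1=\eta_1$ with $\eps_1h_{N-1}>n-\eps_2\eta_2$. This gives
\begin{equation}
\label{eq:dW}
d_\eta\bigl((W^n_\eps)_N\bigr)=K_{N-2}(n-\eps_1\eta_1-\eps_2\eta_2),\qquad d_\eta\bigl(W(b)_N\bigr)=2^{N-2}.
\end{equation}
By \eqref{eq:virtual} the first formula also holds for $n<0$.

On $V_{r_1}\otimes X$ the element $e_L/s_1$ is the projector onto $V_{r_1-\eps_1}$, and similarly on the right. So $d_\eta(S_\eps(y)_N)$ is the coefficient of $\wc y$ in $\wc A\wc2^M\wc B$, where $A=r_1+\eps_1\eta_1$, $B=r_2+\eps_2\eta_2$ and $M=N-2$. This coefficient equals
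\[
K_M(y-A-B)-K_M(y+A-B)-K_M(y-A+B)+K_M(y+A+B).
\]
Indeed, for $M=0$ both are $1$ if $|A-B|<y<A+B$ and $0$ otherwise. Both vanish at $y=0$, and both satisfy $g_{M+1}(y)=g_M(y-1)+g_M(y+1)$. Comparison with \eqref{eq:dW} shows that the two sides of \eqref{eq:four} have the same $d_\eta$.

\subsection{The lowest level}

The upper indices in \eqref{eq:four} are $y\pm r_1\pm r_2$, and by \eqref{eq:bsame} the four labels have the same exceptional value $b$. At level $N_0$ a term $W^m_\eta$ contributes $W(b)_{N_0}$ if $m<0$, $\chi_\eta$ if $m=0$, and nothing if $m>0$. The dimension of $S_\eps(y)_{N_0}$ is the multiplicity of $V_y$ in $V_{r_1}\otimes X^{\otimes N_0}\otimes V_{r_2}$. There are three cases.

\begin{itemize}
\item If $y>r_1+r_2$ or $y<|r_1-r_2|$, both sides vanish at level $N_0$.

\item The values $y=r_1+r_2$ and $y=|r_1-r_2|$ occur only for $N_0=1$. For the first, both sides give $\chi_\eps$. If $y=r_2-r_1$ then $V_y$ occurs once, and it lies in $V_{r_1+1}\otimes V_{r_2}$ and in $V_{r_1}\otimes V_{r_2-1}$. So the left side gives $\chi_{\eps_1,-\eps_2}$. The right side gives $E_b-\chi_{-\eps_1,\eps_2}$ with $b=b^0_{-\eps_1,\eps_2}$, which is the same. The case $y=r_1-r_2$ is symmetric.

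\item If $|r_1-r_2|<y<r_1+r_2$, then $S_\eps(y)_{N_0}$ is irreducible of dimension $N_0+1$. So it equals $W(b')_{N_0}$ for some $b'$, and we must show that $b'=b$.
\end{itemize}

In the last case $n<0$. Since \eqref{eq:dW} does not depend on $b$, what we have proved so far gives
\[
\ch W(b')+\ch W^{n+2r_1+2r_2}_{-\eps}=\ch S_\eps(y)+\ch W^{-n}_{-\eps}+\ch W^{n+2r_1}_{-\eps_1,\eps_2}+\ch W^{n+2r_2}_{\eps_1,-\eps_2}.
\]
The module $L^{-n}_{-\eps}$ occurs on the right. It does not occur in the second term on the left, because $-n<n+2r_1+2r_2$. Hence it is a factor of $W(b')$. It is also a factor of $W(b)$, by Corollary~\ref{cor:generic}.

By \cite[Theorem 4.1]{dGN}, $A_N$ has a central element $Z_N$, the sum of the Murphy elements and their inverses, which acts on $W(b(\theta))_N$ by the scalar $[N](q^\theta+q^{-\theta})$. That theorem applies when $W(b(\theta))_N$ is irreducible, and in particular for generic $\omega_1,\omega_2,\theta$. The resulting matrix identity persists for all $\theta$ at $\omega_i=-\eps_ir_i$, since $[\omega_i+1]\ne0$ there. As $q$ is transcendental, the scalar is a non-constant affine function of $b(\theta)$. So two modules $W(b)$ and $W(b')$ with a common factor have $b=b'$. \qed

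\end{document}
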